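\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\Box$\par\bigskip}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mah}{\mathcal{M}}

\title{Nanotubes of type $(5,1)$ have the fewest perfect matchings among large fullerene graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every sufficiently large even $p$, a unique fullerene graph with $p$ vertices has the fewest perfect matchings. It is the nanotube of type $(5,1)$, and it has $(0.564\ldots+o(1))\,\mu^{p/2}$ perfect matchings, where $\mu=1.3709\ldots$ is the Mahler measure of $x^6-x-1$. We also determine the growth rate of the maximum number of perfect matchings.
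\end{abstract}

\section{Introduction}
Fullerenes are molecules in which carbon atoms form a closed cage. The first one was observed in 1985 \cite{KHBCS}. Their bond patterns are modelled by \emph{fullerene graphs}, the 3-connected cubic plane graphs in which every face has size five or six. By Euler's formula, such a graph with $p$ vertices has $p/2+2$ faces, twelve of which are pentagons.

A \emph{Kekul\'e structure} of the molecule is a placement of its double bonds. In the graph it is a \emph{perfect matching}, that is, a set of edges covering every vertex exactly once. We write $\Phi(G)$ for the number of perfect matchings of $G$. A hexagonal face is \emph{resonant} if three of its edges are in the matching. Replacing them by the other three is called \emph{switching} the face.

The early lower bounds on $\Phi(G)$ were linear in $p$; see \cite{ZZ}. Kardo\v s, Kr\'al', Mi\v skuf and Sereni \cite{KKMS} obtained the first exponential bound, $2^{(p-380)/61}$, by finding many disjoint resonant hexagons. Qian, Liang and Bai \cite{QLB} refined their method to get $2^{(p-1820)/47.29}$. This has order about $1.0148^p$ and is, to our knowledge, the best bound so far. All bridgeless cubic graphs are now known to have exponentially many perfect matchings \cite{EKKKN}, but with a much smaller base.

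More is known for special families. Sachs, Hansen and Zheng \cite{SHZ} counted the perfect matchings of open tubes of hexagons. Behmaram and Boutillier \cite{BB} found the growth rate for the so-called barrels, which include nanotubes of types $(5,0)$ and $(6,0)$. They conjectured that the maximum of $\Phi$ over fullerene graphs grows at the rate of the hexagonal lattice, which is $1.1753\ldots$ per vertex.

In this paper, we show that the optimal base in the lower bound is $1.1708\ldots$, and we identify the minimizing graph for every large $p$. The optimal base in the upper bound turns out to be $1.1862\ldots$. Thus the conjecture of \cite{BB} fails, although the rate it predicts is correct for fullerene graphs of diameter $o(p)$. We have not computed how large $p$ must be in the main theorem. We therefore also prove the bound $2^{(p-380)/39}$, which holds for all $p$ and improves on \cite{KKMS,QLB} whenever those bounds exceed~1.

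\section{Main result}
An edge-cut is \emph{cyclic} if both of its sides contain a cycle, and it is \emph{trivial} if one side is just a cycle. A cycle of the dual triangulation $G^*$ with vertices on both sides is dual to a cyclic edge-cut of $G$. We use two facts about a fullerene graph $G$.
\begin{itemize}
\item[(C1)] Every cyclic edge-cut of $G$ has at least five edges \cite{D5}.
\item[(C2)] If $G$ has a non-trivial cyclic 5-edge-cut, then it consists of two caps, each a pentagon surrounded by five pentagons, joined by rings of five hexagons \cite{KS,KM}.
\end{itemize}

For $p=2q\ge24$, define a plane triangulation as follows. Take the vertices $1,\dots,q$ and join $i$ to $j$ if $|i-j|\in\{1,5,6\}$. Add the edges $\{1,5\}$ and $\{q-4,q\}$, a vertex adjacent to $1,\dots,5$, and a vertex adjacent to $q-4,\dots,q$. All degrees are 5 or 6, so the dual is a fullerene graph with $p$ vertices. We call it $N_p$.

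The \emph{Mahler measure} $\Mah$ of a monic polynomial is the product of the moduli of its roots outside the unit circle. Put
$$\mu=\Mah(x^6-x-1)=1.370957\ldots,\qquad\text{so that}\quad \sqrt\mu=1.17087\ldots.$$

\begin{theorem}\label{th:main}
We have $\Phi(N_p)=(\gamma+o(1))\,\mu^{p/2}$, where $\gamma=0.564\ldots$. If $p$ is sufficiently large, then every other fullerene graph with $p$ vertices has at least $1.171^p$ perfect matchings. In particular, $N_p$ is the unique minimizer of $\Phi$ for all large even $p$.
\end{theorem}

The proof shows that a fullerene graph either has nearly the growth rate of the hexagonal lattice or is a long thin tube. We then compute and compare the growth rates of all tubes. Logarithms are natural.

\subsection{Lattices and tubes}
Let $e_1,e_2$ be unit vectors at an angle of $60^\circ$, and let $\Lambda$ be the lattice they generate. The hexagonal lattice $\HH$ has black vertices $\bullet_g$ and white vertices $\circ_g$ for $g\in\Lambda$. The vertex $\bullet_g$ is joined to $\circ_g$, $\circ_{g+e_1}$ and $\circ_{g+e_2}$ by edges of \emph{directions} 0, 1 and 2.

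Let $a\ge b\ge0$ be integers with $a>0$, and put $c=ae_1+be_2$ and $d=\gcd(a,b)$. The \emph{tube of type $(a,b)$} is $\HH/\mathbb{Z}c$. Up to isomorphism, every quotient of $\HH$ by one translation has this form. The \emph{level} of $g=g_1e_1+g_2e_2$, and of $\bullet_g$ and $\circ_g$, is $ag_2-bg_1$. The levels are the multiples of $d$, and each level of the tube has $d$ vertices of each color.

Let $C_s$ be the set of edges between the levels below $s$ and the other levels. It consists of $a$ edges of direction 2, with the black end below, and $b$ edges of direction 1, with the white end below. It is dual to a cycle going once around the tube. A \emph{segment} is the set of vertices between two such cuts. A fullerene graph is a \emph{$K$-nanotube of type $(a,b)$} if it consists of a segment and two \emph{caps}, with at most $K$ vertices each, attached to the cuts at its ends.

Let $m$ be the mean of $\log|1+z+w|$ over the torus $|z|=|w|=1$, and let $m(a,b)$ be its mean over the subset where $z^aw^b=-1$. It is well known that $m=0.32306\ldots$; see \cite{Du}.

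Let $\Lambda'\subset\Lambda$ have finite index. A perfect matching $M$ of the torus $\HH/\Lambda'$ defines a permutation of $\Lambda/\Lambda'$, sending $g$ to $g'$ if $\bullet_g\circ_{g'}\in M$. If $M$ has $n_i$ edges of direction $i$, then $n_1e_1+n_2e_2\in\Lambda'$. Let $\chi$ be a unitary character of $\Lambda$, and give the three directions the weights $1,\chi(e_1),\chi(e_2)$. Expanding and diagonalizing the weighted black--white adjacency matrix gives the usual identity
\begin{equation}\label{eq:det}
\sum_M \operatorname{sgn}(M)\,\chi(n_1e_1+n_2e_2)=\prod_{\psi}\bigl(1+\psi(e_1)+\psi(e_2)\bigr),
\end{equation}
where $\psi$ runs over the characters of $\Lambda$ that agree with $\chi$ on $\Lambda'$ (compare \cite{KOS}).

Finally, we turn a fullerene graph $G$ into a surface $S$ by making each face of $G^*$ a unit equilateral triangle. The vertices of $G$ are the centers of these triangles, and the faces of $G$ are identified with their corners. The area of $S$ is less than $p$. The surface is flat except at twelve \emph{cone points}, the pentagons, each of curvature $\pi/3$. Let $r=r(G)\ge1/2$ be the largest distance from a point of $S$ to the set of cone points.

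\subsection{Fullerene graphs that are not long}
The first lemma lets us glue random matchings together. It is a case of the inequalities for stable polynomials in \cite{AO,SV}; we give a direct proof by the classical exchange of alternating paths \cite{HL}. We write $H$ for entropy.

\begin{lemma}\label{le:glue}
Let $B$ be a bipartite graph and $J\subseteq E(B)$. Obtain $B_J$ by cutting each edge of $J$ into two half-edges, each incident with one vertex. Let $X$ be a random perfect matching of $B_J$, half-edges being allowed, in which the two halves of each edge of $J$ appear with the same probability. Then
$$\log\Phi(B)\ge H(X)-|J|\log2.$$
\end{lemma}

\begin{proof}
For $I\subseteq J$ and positive numbers $(y_e)_{e\in I}$, give the black half of $e$ the weight $y_e$, its white half the weight $1/y_e$, and uncut edges the weight 1. The weight of a matching is the product of the weights of its elements. Let $Z_I(y)$ be the total weight of the perfect matchings of $B_I$. The logarithm of the weight of $X$ has mean zero, so Jensen's inequality gives $\log Z_J(y)\ge H(X)$ for all $y$. Since $Z_\emptyset=\Phi(B)$, it suffices to prove that $\inf Z_I\le2\inf Z_{I-e}$ for $e=uv\in I$.

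Fix the other weights, and split the sum according to which halves of $e$ are used:
$$Z_I=Z_{00}+y_eZ_{10}+y_e^{-1}Z_{01}+Z_{11},\qquad Z_{I-e}=Z_{00}+Z_{11}.$$
Delete both halves of $e$, and superimpose a matching that misses only $u$ and a matching that misses only $v$. The alternating path starting at $u$ cannot end at $v$, because it would then have even length, while $u$ and $v$ have different colors. So it ends in a half-edge. Exchanging the two matchings along this path gives a perfect matching and a matching that misses only $u$ and $v$. This operation is injective and preserves the product of the weights. Hence $Z_{10}Z_{01}\le Z_{00}Z_{11}$, and
$$\inf_{y_e}Z_I=Z_{00}+Z_{11}+2\sqrt{Z_{10}Z_{01}}\le2(Z_{00}+Z_{11}).$$
\end{proof}

\begin{proposition}\label{pr:wide}
There is a constant $C$, and for every $\varepsilon>0$ a constant $C_\varepsilon$, such that every fullerene graph satisfies
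$$\tfrac m2\,p-Cr\le\log\Phi(G)\le\bigl(\tfrac m2+\varepsilon\bigr)p+C_\varepsilon r.$$
\end{proposition}

\begin{proof}
Take a Delaunay triangulation of $S$ on the cone points \cite[Section 2]{BS}. This is a decomposition into Euclidean triangles with corners at the cone points, in which each triangle is inscribed in an immersed disc with no cone point in its interior. There are 20 triangles and 30 sides, each of length at most $2r$. The \emph{depth} of a point is its distance from the union of the sides. For fixed $k$, only $O(r)$ vertices of $G$ have depth at most $k$.

Inside each open Delaunay triangle, $G$ is a piece of $\HH$. So its vertices there can be properly colored black and white, and its faces can be properly colored $0,1,2$. Adjacent faces of depth greater than 1 lie in the same triangle and receive different colors.

\medskip\noindent\emph{Three matchings.}
As in \cite{KKMS}, we force a local pattern by applying an existence theorem to a modified graph. Let $Y$ be the set of edges that separate a face of color 0 and depth greater than 2 from a face of color 1.

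We claim that $G-Y$ has no bridge. A bridge $e$ would be dual to an edge of $G^*$ whose ends are joined by a path dual to edges of $Y$. Each of these two ends has either color 0 and depth greater than 2, or color 1 and depth greater than 1. Being adjacent, they have different colors. Thus $e\in Y$, a contradiction.

The vertices of degree 2 in $G-Y$ lie on disjoint hexagons of color 0, and they are paired by the three remaining edges of these hexagons. So each component of $G-Y$ is an even cycle, or arises from a bridgeless cubic multigraph by subdividing each edge an even number of times. By Petersen's theorem, $G-Y$ has a perfect matching $M_0$.

Every face of color 2 and depth greater than 3 is bounded by a component of $G-Y$. We choose $M_0$ to contain the three edges that such a face shares with faces of color 1. Let $M_1$ arise from $M_0$ by switching all these faces. The faces of color 1 and depth greater than 4 are also resonant in $M_0$; let $M_2$ arise from $M_0$ by switching all of them.

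Let $R$ be the set of vertices of depth greater than 5. Every edge incident with $R$ lies in exactly one of $M_0,M_1,M_2$. The graph $B=M_0\cup M_1\cup M_2$ is bipartite: each of its edges either lies on a switched face, and so joins black to white, or lies in all three matchings, and so is a component of $B$.

\medskip\noindent\emph{The lower bound.}
Take absolute values and logarithms in (\ref{eq:det}), and average over $\chi$. This gives $\log\Phi(\HH/N\Lambda)\ge mN^2$. Let $X_N$ be a uniformly random perfect matching of this torus. By symmetry, it contains each edge with probability $1/3$.

Let $U$ be a set of vertices of the torus, and let $U'$ be its larger color class. The $N^2$ translates of $U'$ cover every vertex of that color $|U'|$ times. By Shearer's inequality \cite{CGFS}, the partners in $X_N$ of the vertices of $U'$ have joint entropy at least $|U'|H(X_N)/N^2\ge m|U|/2$.

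Now let $J$ be the set of the $O(r)$ edges leaving $R$. We define a random perfect matching of $B_J$. Outside $R$, use one of $M_0,M_1,M_2$, chosen uniformly. For each Delaunay triangle, embed it in a large torus and use an independent copy of $X_N$ on its part of $R$. Every half-edge has probability $1/3$, and the entropy is at least $m|R|/2$. As $|R|=p-O(r)$, Lemma~\ref{le:glue} gives the lower bound.

\medskip\noindent\emph{The upper bound.}
We truncate a series, as is done for spanning trees in \cite{Ly}. Orient $G$ so that every face, except possibly one pentagon, has an odd number of clockwise edges. If $A$ is the skew-symmetric adjacency matrix, then $\Phi(G)^2=\det A$ by Kasteleyn's theorem \cite{Ka}. The matrix $W=I-AA^T/9$ is positive semidefinite, so for every $k$,
$$4\log\Phi(G)=\log\det AA^T\le p\log9-\sum_{j=1}^k\frac{\operatorname{tr}W^j}{j}.$$
On a disc of hexagons, the orientation is obtained from the black-to-white one by reversing the edges of a cut. Hence, for $j\le k$, the diagonal entry of $W^j$ at a vertex of depth greater than $2k+2$ is the mean $q_j$ of $(1-|1+z+w|^2/9)^j$ over the torus. The other diagonal entries are non-negative. Since $\log9-\sum_{j\le k}q_j/j$ tends to $2m$ as $k\to\infty$, the upper bound follows.
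\end{proof}

\subsection{Long fullerene graphs}
The next argument is modelled on the way cylinders are found in flat surfaces \cite{MS}.

\begin{lemma}\label{le:long}
For every $\delta>0$ there is $K$ such that every fullerene graph with $p>K$ and $r\ge\delta p$ is a $K$-nanotube of a type $(a,b)$ with $a+b\le K$. Moreover, either $a+b\ge6$ or $(a,b)=(5,0)$.
\end{lemma}

\begin{proof}
Let $p$ be large. A point at distance $r$ from the cone points gives a local isometry $\varphi:D\to S$, where $D$ is the open plane disc of radius $r$ centered at 0. It pulls $G^*$ back to a triangular lattice.

Suppose that $\varphi(u)=\varphi(v)$ for distinct $u,v$ of norm less than $r/4$. There is an orientation-preserving isometry $g$ of the plane with $g(u)=v$ and $\varphi g=\varphi$ near $u$. The last equality then holds on the whole convex set $D\cap g^{-1}D$, and $g$ preserves the lattice. If $g$ were a rotation, its angle would be at least $60^\circ$, so its center would be within $|u-v|$ of $u$ and hence in $D$. But $\varphi$ is locally injective there. So $g$ is a translation by a lattice vector.

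By comparing areas, such a pair $u,v$ exists with both norms at most $\sqrt p$. Let $c$ be a shortest vector $v-u$ over all such pairs of norm less than $r/4$. Take the rectangle centered at 0 with one side $c$ and the other of length $r/3$, and glue it into a cylinder of circumference $|c|$. Then $\varphi$ induces a local isometry from this cylinder to $S$.

This map is injective. Two points on the same circle have distinct images by the choice of $c$. If two points on different circles had the same image, the corresponding translation would give a local isometry from a torus to $S$. This would be a covering of the sphere, which is impossible. Comparing areas again, we get $|c|r/3<p$, so $|c|<3/\delta$.

A circle of the cylinder is a simple closed geodesic. By the Gauss--Bonnet theorem, it bounds two discs with six cone points each. Slide it parallel to itself into one of the discs. It remains a simple closed geodesic until it meets a cone point. Indeed, a first self-contact would be tangential, so the curve would run along itself over its whole length, and it would have swept out the entire disc without meeting a cone point.

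Stop just before the first cone point, and add a short detour around that point. We obtain a curve of length $\ell\le|c|+1$ that bounds a disc with five cone points. Alexandrov's isoperimetric inequality \cite[\S2.2]{BZ} says that a disc with perimeter $\ell$ and total positive curvature $\kappa<2\pi$ has area at most $\ell^2/(4\pi-2\kappa)$. Here $\kappa=5\pi/3$, so the area is bounded in terms of $\delta$. Doing the same on the other side proves the first assertion.

A cut $C_s$ in the middle of the segment is a non-trivial cyclic edge-cut with $a+b$ edges. So $a+b\ge5$ by (C1). If $a+b=5$, then by (C2) all but boundedly many vertices lie on a tube of type $(5,0)$. The type can be read off from a bounded piece of the tube, so $(a,b)=(5,0)$.
\end{proof}

\subsection{Perfect matchings of nanotubes}
Fix a type $(a,b)$ with $a+b\ge5$. A \emph{covering} of a vertex set $U$ is a set of edges incident with $U$ that covers each vertex of $U$ exactly once. Fractional coverings are defined in the same way, with non-negative weights. The \emph{flux} of a fractional covering of a segment is its total weight on the edges of direction 2 in $C_s$, minus its total weight on those of direction 1. It does not depend on $s$, because each level has equally many black and white vertices. The constant weight $1/3$ has flux $(a-b)/3$.

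Choose $t\in\Lambda$ of level $d$. Translation by $t$ identifies $C_s$ with $C_{s+d}$. The \emph{transfer matrix} is indexed by the subsets of a cut. Its entries count the ways of extending given subsets of $C_s$ and $C_{s+d}$, which must agree on common edges, so as to cover level $s$ exactly once. It splits into blocks $T_f$ according to the flux $f$. The trace of $T_f^N$ counts the perfect matchings of flux $f$ of the torus $\HH/\Lambda'$, where $\Lambda'=\langle c,Nt\rangle$. Put $\lambda=e^{d\,m(a,b)}$.

\begin{lemma}\label{le:spec}
There is an integer $f_0\equiv a+b\pmod2$ with $|f_0-(a-b)/3|\le2/3$ such that $\lambda$ is a simple eigenvalue of $T_{f_0}$. All the other eigenvalues of the blocks $T_f$ with $f\equiv a+b\pmod2$ have modulus less than $\lambda$.
\end{lemma}

\begin{proof}
Let $N$ be large, and let $M$ be a perfect matching of the torus with flux $f$. Summing the flux over the $N$ cuts gives $an_2-bn_1=fNd$. So $n_1e_1+n_2e_2=fNt+kc$ for some integer $k$. The non-trivial cycles of the permutation $M$ are disjoint simple closed curves made of steps $e_1$ and $e_2$. Hence they all represent the same primitive vector of $\Lambda'$, and there are $\gcd(f,k)$ of them (compare \cite{LWW}). Therefore $\operatorname{sgn}(M)=(-1)^{n_1+n_2-\gcd(f,k)}$.

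Apply (\ref{eq:det}) with $\chi(c)=-1$ and $\chi(Nt)=\eta$. Writing $t=t_1e_1+t_2e_2$, the term of $M$ is
$$(-1)^{fN(t_1+t_2)}\,(-1)^{k(a+b+1)+\gcd(f,k)}\,\eta^f.$$
If $f\equiv a+b\pmod 2$, the second sign is $(-1)^f$, whatever $k$ is. So for these $f$ the coefficient of $\eta^f$ is $\pm\operatorname{tr}T_f^N$.

The right side of (\ref{eq:det}) is $\prod_{u^N=\eta}Q(u)$, where $Q(u)$ is the product of $1+\psi(e_1)+\psi(e_2)$ over the $d$ characters with $\psi(c)=-1$ and $\psi(t)=u$. Each factor has the form $1+\alpha u^{-b/d}+\beta u^{a/d}$ with $|\alpha|=|\beta|=1$. Up to a constant of modulus 1, we thus have $Q(u)=u^{-b}\prod_{j=1}^{a+b}(u-\rho_j)$. If $\sigma_i$ denotes the $i$th elementary symmetric polynomial, it follows that
$$\operatorname{tr}T_f^N=\bigl|\sigma_{a-f}(\rho_1^N,\dots,\rho_{a+b}^N)\bigr|\qquad\text{for } f\equiv a+b\pmod2.$$

The only zeros of $1+z+w$ on the torus are $(\omega,\bar\omega)$ and $(\bar\omega,\omega)$, where $\omega=e^{2\pi i/3}$. Neither satisfies $z^aw^b=-1$, so no $\rho_j$ has modulus 1. Jensen's formula gives $\prod_j\max(1,|\rho_j|)=\lambda$. Let $f_0=a-\#\{j:|\rho_j|>1\}$, which is the winding number of $Q$ along the unit circle. Provided that $f_0\equiv a+b\pmod2$, there is $\lambda'<\lambda$ such that $\operatorname{tr}T_{f_0}^N=\lambda^N+O(\lambda'^N)$, and $\operatorname{tr}T_f^N=O(\lambda'^N)$ for the other $f$ of this parity. The assertions about the eigenvalues follow by considering the poles of $\sum_N y^N\operatorname{tr}T_f^N$.

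It remains to find $f_0$. Let $f(s)$ be the winding number obtained when $\psi(c)=-1$ is replaced by $\psi(c)=e^{is}$. It is the mean of $\operatorname{Re}\frac{aw-bz}{1+z+w}$ over $z^aw^b=e^{is}$. By symmetry, $z/(1+z+w)$ and $w/(1+z+w)$ have mean $1/3$ over the torus. So $f(s)$ has mean $(a-b)/3$. Also, $f(s)$ is locally constant except where $e^{is}=\omega^{\pm(a-b)}$.

If $3\mid a-b$, this gives $f_0=(a-b)/3$. Otherwise $f(s)$ equals $f_0$ on one third of the circle and an integer $f_1$ on the rest. At a transition, just one root lies on the unit circle, and it is simple because $a\omega\ne b\bar\omega$. So $|f_1-f_0|\le1$, and $a-b=3f_0+2(f_1-f_0)$. In both cases $3f_0-(a-b)\in\{0,\pm2\}$, which gives the parity and the size of $f_0$.
\end{proof}

The next lemma uses height functions in the manner of Thurston \cite{Th}.

\begin{lemma}\label{le:join}
There is $L$ such that, if $M$ and $M'$ are coverings of flux $f_0$ of a segment with $L$ levels, then some covering of the segment agrees with $M$ on the lower cut and with $M'$ on the upper cut.
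\end{lemma}

\begin{proof}
Since $-b<f_0<a$, there is a fractional covering $x$ of flux $f_0$ whose weights depend only on the direction and are all positive. Let $\varepsilon$ be its least weight.

The edges incident with the segment are dual to a triangulated annulus. For a function $h$ on the vertices of this annulus, let $\partial h(e)$ be the value to the left of $e$ minus the value to its right, where $e$ is directed from black to white. Adding $\partial h$ does not change the sum of the weights at any vertex of the segment. Call $h$ \emph{admissible} if $x+\partial h\ge0$. The maximum and the minimum of two admissible functions are admissible.

The difference $1_M-x$ has sum zero at each vertex of the segment and has flux zero. So it equals $\partial h$ for an admissible $h$, and we may assume that $|h|\le a+b$ on the lower boundary cycle. Put
$$g(F)=\max\bigl(0,\;a+b-\varepsilon\operatorname{dist}(F,\text{lower boundary})\bigr),$$
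with the distance taken in the annulus graph. Both $g$ and $-g$ are admissible, and hence so is $\tilde h=\max(-g,\min(h,g))$. This function equals $h$ on the lower boundary and vanishes at distance at least $(a+b)/\varepsilon$ from it. Define $\tilde h'$ in the same way from $M'$ and the upper boundary.

If $L$ is large, then $\partial\tilde h$ and $\partial\tilde h'$ have disjoint supports. So $x+\partial\tilde h+\partial\tilde h'$ is a fractional covering with the required values on both cuts. As the tube is bipartite, it is a convex combination of coverings, and any of these will do.
\end{proof}

\begin{proposition}\label{pr:tube}
For fixed $K$ and $(a,b)$, the ratio $\Phi(G)/e^{m(a,b)p/2}$ lies between two positive constants for all $K$-nanotubes $G$ of type $(a,b)$.
\end{proposition}

\begin{proof}
We may assume that $p$ is large. The segment has $p/(2d)-O(1)$ levels. Since $G$ is cubic, every perfect matching of $G$ meets $C_s$ in a number of edges congruent to $|C_s|=a+b$ modulo 2. Its flux has the same parity. The upper bound now follows from Lemma~\ref{le:spec}.

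By Edmonds' theorem \cite{Ed}, the constant weight $1/3$ is a convex combination of perfect matchings of $G$. So there are perfect matchings with fluxes $f^-\le(a-b)/3\le f^+$. Since $f^-\equiv f^+\equiv f_0\pmod 2$ and $|f_0-(a-b)/3|<2$, we have $f^-\le f_0\le f^+$.

Let $U$ consist of the lower cap and the first $L$ levels. Restrict the two matchings to coverings of $U$. They differ by disjoint alternating cycles, and alternating paths whose two end edges leave $U$. Exchanging one of these changes the flux by $0$ or $\pm2$. Exchanging them one at a time, we therefore meet a covering of $U$ with flux $f_0$. The same holds at the upper end.

Let $N$ be the number of remaining levels. The tube has $\operatorname{tr}T_{f_0}^N\ge\lambda^N/2$ perfect matchings of flux $f_0$ and period $Nt$, and their restrictions to these $N$ levels are distinct. By Lemma~\ref{le:join}, applied at both ends, each restriction extends to a perfect matching of $G$.
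\end{proof}

\subsection{Comparing the tubes}
Asymptotic estimates for Mahler measures of trinomials are known \cite{Du}. We need one with explicit constants.

\begin{lemma}\label{le:num}
We have $e^{m(5,1)}=\mu$. Let $(a,b)\ne(5,1)$, with $a+b\ge6$ or $(a,b)=(5,0)$. Then $2\log1.171<m(a,b)\le m(3,3)$.
\end{lemma}

\begin{proof}
Let $n=a+b\ge6$ and $k=a-b$. Substitute $z=ue^{i\theta}$ and $w=ue^{-i\theta}$. The condition $z^aw^b=-1$ becomes $u^n=-e^{-ik\theta}$. The product of $1+2u\cos\theta$ over its $n$ solutions is $1+(-2\cos\theta)^ne^{-ik\theta}$. Jensen's formula gives $m=\frac2\pi\int_0^{\pi/3}\log(2\cos\theta)\,d\theta$. Hence, with $\rho=\min(2\cos\theta,1/(2\cos\theta))$,
\begin{equation}\label{eq:int}
m(a,b)-m=\frac2{\pi n}\int_0^{\pi/2}\log\bigl|1+(-\rho)^ne^{ik\theta}\bigr|\,d\theta.
\end{equation}
The right side is at most $\frac2{6\pi}\int_0^{\pi/2}\log(1+\rho^6)\,d\theta$, with equality for $(3,3)$. So $m(a,b)\le m(3,3)$.

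Put $\theta=\pi/3+v$. As $n\equiv k\pmod2$, the integrand is $\log|1+\xi\rho^ne^{ikv}|$, where $\xi=\bar\omega^k$. Extend $\rho$ by zero to all real $v$. We compare $\rho$ with $e^{-\sqrt3|v|}$. By the concavity of $\log\cos$, it is at least this value for $-\pi/3\le v\le0$, and at most this value for $v\ge0$. Therefore
$$E_j:=\int_{\mathbb R}\bigl|\rho^j-e^{-\sqrt3j|v|}\bigr|\,dv=A_j-B_j+\frac2{\sqrt3j}e^{-\pi j/\sqrt3},$$
where $A_j=\int_0^{\pi/3}(2\cos\theta)^{-j}d\theta$ and $B_j=\int_{\pi/3}^{\pi/2}(2\cos\theta)^jd\theta$.

Integration by parts gives $4(j-1)A_j=\sqrt3+(j-2)A_{j-2}$. Starting from $A_3\le A_2=\sqrt3/4$, induction yields $A_j\le1/(\sqrt3(j-2))$ for $j\ge4$. Also,
$$B_j=\int_0^1\frac{y^j\,dy}{\sqrt{4-y^2}}\ge\int_0^1\frac{y^{j+1}}{\sqrt3}\,dy=\frac1{\sqrt3(j+2)}.$$
It follows that $E_j\le2.6/j^2$ for $j\ge6$.

Expand the logarithm in (\ref{eq:int}) as a power series, and replace $\rho$ by $e^{-\sqrt3|v|}$. The error is at most $\frac2{\pi n}\sum_{l\ge1}E_{ln}/l<2/n^3$, and the resulting main term is
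$$\frac{4\sqrt3}{\pi(3n^2+k^2)}\sum_{l\ge1}\frac{(-1)^{l-1}\operatorname{Re}\xi^l}{l^2}.$$
The sum is $\pi^2/12$ if $3\mid k$, and $-\pi^2/36$ otherwise. In the first case, $m(a,b)\ge m+0.45/n^2-2/n^3>m$. In the second case, if $n\ge8$, then
$$m(a,b)\ge m-\frac{0.202}{n^2}-\frac2{n^3}>0.3159>2\log1.171.$$

Six types remain. For each of them, $e^{m(a,b)}$ is the $d$th root of the Mahler measure of a polynomial, obtained by parametrizing $z^aw^b=-1$. The table gives these polynomials and the rounded values; it also includes $(3,3)$.
\begin{center}
\begin{tabular}{c|c|c|c}
type&$d$&polynomial&$e^{m(a,b)}$\\\hline
$(5,0)$&5&$(x+1)^5-1$&1.3797\\
$(5,1)$&1&$x^6-x-1$&1.3710\\
$(4,2)$&2&$(x^3+x^2)^2+1$&1.3776\\
$(7,0)$&7&$(x+1)^7-1$&1.3751\\
$(6,1)$&1&$x^7-x-1$&1.3794\\
$(4,3)$&1&$x^7+x^4-1$&1.3739\\\hline
$(3,3)$&3&$(x^2+x)^3-1$&1.4072
\end{tabular}
\end{center}
Since $1.171^2<1.3713$, the lemma follows.
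\end{proof}

\subsection{The extremal graphs}
\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $\delta>0$ with $m/2-C\delta>\log1.171$, and let $p$ be large. If $r<\delta p$, then $\Phi(G)\ge1.171^p$ by Proposition~\ref{pr:wide}. Otherwise, by Lemma~\ref{le:long}, $G$ is a $K$-nanotube of one of finitely many types. Unless the type is $(5,1)$, Proposition~\ref{pr:tube} and Lemma~\ref{le:num} again give $\Phi(G)\ge1.171^p$.

Suppose that the type is $(5,1)$. We show that $G=N_p$; nanotube caps in general are enumerated in \cite{BFMP}. Label the faces of the tube by integers through $e_1\mapsto1$ and $e_2\mapsto-5$. Two faces are adjacent when their labels differ by 1, 5 or 6. Let $Z_k$ be the 6-cycle $k-5,\dots,k$ of $G^*$, and let $D_k$ be the disc that it bounds on the side of the larger labels. Within the segment, the following holds.
\begin{itemize}
\item[$(*)$] The vertices $k-5,\dots,k$ send $1,2,2,2,2,3$ edges into $D_k$, respectively, except that a vertex of degree 5 sends one edge fewer.
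\end{itemize}

Assume $(*)$, and suppose that $k-5$ has degree 6. A chord of $Z_k$ in $D_k$ would cut off a cycle of length at most 4, which encloses no vertex by (C1). Some vertex of $Z_k$ would then send no edge into $D_k$, contrary to $(*)$. So the edge from $k-5$ into $D_k$ leads to a new vertex, which we label $k+1$. It is adjacent to $k-4$ and $k$, and $(*)$ holds for $Z_{k+1}$.

We continue until $k-5$ has degree 5. Then $k-5,k-4,k$ form a face of $G^*$. Consider the rest of $D_k$, which is bounded by the 5-cycle $k-4,\dots,k$. Every vertex of this cycle, except possibly $k-4$, sends an edge into it. A triangulated pentagon without interior vertices has two vertices on no diagonal, so our 5-cycle encloses a vertex. Since $G$ is not of type $(5,0)$, (C2) shows that it encloses exactly one vertex, adjacent to all five. The symmetry $i\mapsto-i$ of the tube gives the same structure at the other end. Thus $G=N_p$.

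The graph $N_p$ has two caps of six vertices and $p/2-6$ levels. By Lemma~\ref{le:spec} and Proposition~\ref{pr:tube}, the ratio $\Phi(N_p)/\mu^{p/2}$ tends to a positive limit $\gamma$. It remains to evaluate it.

Encode a subset of the cut dual to $Z_k$ by a set $\sigma\subseteq\{1,\dots,6\}$. Put $j\le5$ in $\sigma$ if the edge dual to $\{k-6+j,k-5+j\}$ is used, and put $6$ in $\sigma$ if the edge dual to $\{k-5,k\}$ is not used. The flux $f_0=2$ corresponds to $|\sigma|=3$. In passing to $Z_{k+1}$, each $j\in\{2,3,4,5\}$ moves to $j-1$, the element 1 moves to 6, and the element 6 moves to 5 or stays; no two elements may collide. The upper cap can be completed, in exactly one way, for the triples in
$$\mathcal A=\{126,\,136,\,146,\,156,\,234,\,236,\,256,\,345,\,456\},$$
and for no other triple.

Let $\bar\sigma$ be the image of $\sigma$ under the map that fixes 6 and sends $j$ to $6-j$ for $j\le5$. This map exchanges the two caps and reverses the moves. Let $v$ solve $\mu v_{\sigma'}=\sum_{\sigma\to\sigma'}v_\sigma$ on the twenty triples, with $v_{126}=1$. Then $(v_{\bar\sigma})$ is the corresponding left eigenvector, and
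$$\gamma=\mu^{-6}\,\frac{\bigl(\sum_{\sigma\in\mathcal A}v_\sigma\bigr)^2}{\sum_\sigma v_\sigma v_{\bar\sigma}}=\mu^{-6}\,\frac{(8.398\ldots)^2}{18.827\ldots}=0.564\ldots.$$
\end{proof}

Put $\nu=e^{m(3,3)}=1.4071\ldots$, so that $\sqrt\nu=1.1862\ldots$.

\begin{corollary}
There are positive constants $\gamma_0,\gamma_1$ such that every fullerene graph $G$ with $p$ vertices satisfies
$$\gamma_0\,\mu^{p/2}\le\Phi(G)\le\gamma_1\,\nu^{p/2}.$$
Each bound is attained, up to a constant factor, for infinitely many $p$.
\end{corollary}

\begin{proof}
The lower bound and its sharpness follow from Theorem~\ref{th:main} and the fact that $\Phi(G)\ge1$. Since $m<\log\nu$, we can choose $\varepsilon$ and $\delta$ with $m/2+\varepsilon+C_\varepsilon\delta<\frac12\log\nu$. The upper bound follows from Proposition~\ref{pr:wide} if $r<\delta p$, and from Lemma~\ref{le:long}, Proposition~\ref{pr:tube} and Lemma~\ref{le:num} otherwise.

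The dual of the tube of type $(3,3)$ contains 6-cycles whose vertices send $1,3,1,3,1,3$ edges to one side. Replace that side by three chords joining the vertices that sent three edges. This closes the tube with six pentagons. Closing both ends in this way gives arbitrarily long nanotubes of type $(3,3)$, and Proposition~\ref{pr:tube} applies to them.
\end{proof}

As $\nu>e^m$, this refutes the conjecture of \cite{BB}; in fact, the formula proved there for type $(6,0)$ already exceeds the lattice rate. On the other hand, Proposition~\ref{pr:wide} gives $\log\Phi(G)=(m/2+o(1))p$ whenever the diameter of $G$ is $o(p)$.

\subsection{A bound for every order}
We finish with a bound that has no unspecified constant. Like the proof in \cite{KKMS}, it counts resonant hexagons.

\begin{theorem}
For every $p$, each fullerene graph $G$ with $p$ vertices satisfies $\Phi(G)\ge2^{(p-380)/39}$.
\end{theorem}

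\begin{proof}
If $G$ has a non-trivial cyclic 5-edge-cut, then $\Phi(G)\ge15\cdot2^{\lfloor p/20\rfloor}$ by \cite{KM}. Assume that it has none.

Start with the weight $1/3$ on every edge. Around each hexagon that is not adjacent to a pentagon, add $2/21$ and $-2/21$ alternately, choosing between the two ways uniformly and independently. The resulting weights $x$ are at least $1/7$ and have sum 1 at each vertex. By Edmonds' theorem \cite{Ed}, $x$ is a convex combination of perfect matchings if the edges leaving any odd set $U$ of vertices have total weight at least 1.

The number of these edges is odd, and the condition is clear if it is at least 7. If $U$ or its complement induces a forest, say with $j$ vertices, then the forest has weight at most $(j-1)/2$, since it is bipartite and $j$ is odd. The condition follows in this case too. Otherwise the cut consists of the five edges leaving a pentagon, and these still have weight $1/3$. So, given $x$, there is a random perfect matching containing each edge $e$ with probability $x_e$.

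At most $12\cdot16=192$ faces are within distance 2 of a pentagon in $G^*$. Let $F$ be one of the other faces, of which there are at least $(p-380)/2$. Each neighbor of $F$ contains two of the edges leaving $F$ and changes them by the same amount. So the edges leaving $F$ have total weight $2+\frac4{21}\Sigma$, where $\Sigma$ is a sum of six independent random signs.

A perfect matching uses an even number of these edges, and $F$ is resonant if it uses none. Hence $F$ is resonant with probability at least
$$\tfrac2{21}\,\mathbb E\max(0,-\Sigma)=\tfrac2{21}\cdot\tfrac{15}{16}=\tfrac5{56}.$$
So some perfect matching has $k\ge5(p-380)/112$ resonant hexagons.

Two adjacent resonant hexagons share an edge of the matching, so each is adjacent to at most three others. A graph with $k$ vertices and maximum degree at most 3 has at least $5^{k/4}$ independent sets \cite{SSSZ}. Switching different independent sets of resonant hexagons gives different perfect matchings. Since $\frac5{448}\log_25>\frac1{39}$, the bound follows.
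\end{proof}

\end{document}
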